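\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\GA}{\widetilde{O}_P^+}

\begin{document}

\title[A direct proof of KK-duality]{A direct proof of KK-duality for Temperley--Lieb subproduct systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


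\begin{abstract}
Arici, Gerontogiannis and Neshveyev showed that two explicit classes implement a $KK$-duality between the Cuntz--Pimsner algebras of a Temperley--Lieb polynomial and of its transpose. We give an elementary proof of their theorem. One polar decomposition splits the extension representing the Kasparov product into a twisted Toeplitz extension and a null-homotopic one.

The argument needs neither monoidal equivalence nor the computation of any $K$-group. The same splitting proves the quantum group equivariant form of the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A $KK$-duality with dimension shift $1$ between separable C$^*$-algebras $B_1$ and $B_2$ consists of classes $\Delta\in KK_1(B_1\otimes B_2,\C)$ and $\delta\in KK_1(\C,B_2\otimes B_1)$ such that
\[
\delta\otimes_{B_2}\Delta=1_{KK(B_1,B_1)},\qquad \delta\otimes_{B_1}\Delta=-1_{KK(B_2,B_2)}.
\]
It identifies the $K$-theory of either algebra with the $K$-homology of the other. A basic example is the duality between the Cuntz--Krieger algebras of a matrix and of its transpose, found by Kaminker and Putnam~\cite{KaPu}.

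Arici, Gerontogiannis and Neshveyev~\cite{AGN} obtained a counterpart of this example for the Temperley--Lieb subproduct systems of Habbestad and Neshveyev~\cite{HaNe21,HaNe22}. Let $A=(a_{ij})_{i,j}$ be an $m\times m$ matrix, $m\ge2$, with $A\bar A$ unitary, and put $P=\sum a_{ij}X_iX_j$ and $P^\dagger=\sum a_{ji}X_iX_j$. They defined classes $\Delta$ and $\delta$ for the Cuntz--Pimsner algebras $\OO_P$ and $\OO_{P^\dagger}$ and proved the two identities above. They showed moreover that the identities hold in $KK$-theory equivariant with respect to the quantum symmetry group $\GA$ of~$P$.

Their proof, the only earlier one known to us, depends on this equivariance. Mrozinski's monoidal equivalence between $\GA$ and $U_q(2)$~\cite{Mro} and Voigt's equivalence of equivariant $KK$-categories~\cite{Voi} reduce the problem to $m=2$. That case is then settled by Frobenius reciprocity~\cite{NV} and a computation of the $\T$-equivariant $K$-homology of $C(SU_q(2))$. A direct approach is discussed in~\cite[Section~2.4]{AGN}. For the Cuntz algebra $\OO_m$, the Hilbert module that carries the Kasparov product is identified with $\ell^2(\Z_+)\otimes\OO_m$ by a natural unitary. For $\OO_P$ the same construction gives only an isometry with a large cokernel, and the approach is abandoned at that point.

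In this paper we complete the direct approach by describing the cokernel. Let $\F_P$ be the Fock space, $R_i$ the right creation operators on it, and $s_j$ the generators of $\OO_P$. We consider the operator
\[
X=\sum_{i,j}a_{ij}R_i\otimes s_j\quad\text{on}\quad \E=\F_P\otimes\OO_P .
\]
Its polar part is an isometry whose range has orthogonal complement $\ell^2(\Z_+)\otimes\OO_P$. The resulting isomorphism $\E\cong(\ell^2(\Z_+)\otimes\OO_P)\oplus\E$ splits the Kasparov product in two. One summand is the extension met by Kaminker and Putnam. The other is defined by the Halmos dilation of a contraction, and it disappears when the contraction is scaled to zero. For $P=X_1X_2-X_2X_1$ we have $\OO_P=C(S^3)$, and over the point $(1,0)\in S^3$ our decomposition of $\E$ is the completion of $\C[z_1,z_2]=\C[z_1]\oplus z_2\C[z_1,z_2]$.

The only property of $\OO_P$ that we take from the literature for this argument is nuclearity, which already enters the definition of~$\Delta$. The fusion rules and the commutator estimate come from one short lemma, proved in Section~\ref{sec:prelim}. Section~\ref{sec:classes} recalls the classes of~\cite{AGN}, and Section~\ref{sec:proof} contains the proof of duality. Quantum groups appear only in Section~\ref{sec:equi}, where we check that the same proof gives the equivariant statement. The results of~\cite{AGN} on KMS-states and Fredholm modules are not discussed here.

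\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{Temperley--Lieb subproduct systems}

General references for subproduct systems and their C$^*$-algebras are~\cite{ShSo,Vis}. Fix $m\ge2$ and a matrix $A=(a_{ij})_{i,j}\in \mathrm{GL}_m(\C)$ with $A\bar A$ unitary. Let $(\xi_i)_i$ be the standard basis of $H=\C^m$. We regard $P$ as the vector $\sum_{i,j} a_{ij}\xi_i\otimes\xi_j$, and vectors as operators defined on $\C$. Since $\|P\|^2=\Tr(A^*A)\ge\Tr|A\bar A|=m$, there is $q\in(0,1]$ with $\|P\|^2=q+q^{-1}$. Put
\[
[0]=0,\qquad [n]=q^{n-1}+q^{n-3}+\dots+q^{1-n},\qquad \phi(n)=\frac{[n]}{[n+1]}.
\]
Then $[n]\ge n$, $\phi(n)\to q$, and
\begin{equation}\label{eq:qnumbers}
[n+1]+[n-1]=[2][n],\qquad [n+1]-q[n]=q^{-n}.
\end{equation}

Let $g_k$ be the operator $PP^*$ acting on the factors $k$ and $k+1$ of a tensor power of $H$. As $(1\otimes P^*)(P\otimes1)=A\bar A$ is unitary, we have
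\begin{equation}\label{eq:TL}
g_k^2=[2]g_k,\qquad g_kg_{k\pm1}g_k=g_k,\qquad g_jg_k=g_kg_j\quad\text{for}\quad|j-k|\ge2.
\end{equation}
The subproduct system of $P$ consists of the spaces $H_n=\bigcap_{k<n}\ker g_k\subseteq H^{\otimes n}$, with $H_0=\C$ and $H_1=H$. Denote by $f_n$ the projection of $H^{\otimes n}$ onto $H_n$. The left and right creation operators on $\F_P=\bigoplus_{n\ge0}H_n$ are
\[
L_i\zeta=f_{n+1}(\xi_i\otimes\zeta),\qquad R_i\zeta=f_{n+1}(\zeta\otimes\xi_i)\qquad(\zeta\in H_n).
\]
Since $H_{n+k}\subseteq H_n\otimes H_k$, they satisfy $[L_i,R_j]=0$ and $\sum_{i,j} a_{ij}L_iL_j=0$. We write $e_0$ for the projection of $\F_P$ onto $H_0$, and $\phi$ for the operator equal to $\phi(n)$ on $H_n$.

The unital C$^*$-algebra $\TT_P$ generated by the $L_i$ contains $e_0=1-\sum_iL_iL_i^*$, and hence all compact operators. The Cuntz--Pimsner algebra is $\OO_P=\TT_P/\K(\F_P)$. It is nuclear~\cite[Corollary~2.9]{HaNe22}. We denote the image of $L_i$ in $\OO_P$ by $s_i$. The grading of $\F_P$ gives the gauge action $\gamma_\lambda(s_i)=\lambda s_i$, $\lambda\in\T$.

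The polynomial $P^\dagger$ corresponds to the matrix $A^t$, which satisfies our assumptions with the same~$q$. Reversing the order of tensor factors identifies $\F_{P^\dagger}$ with $\F_P$ and exchanges left and right creation operators. So we can view $\TT_{P^\dagger}$ as the unital C$^*$-algebra generated by the $R_i$. The image of $R_i$ in $\OO_{P^\dagger}$ is denoted by $t_i$.

The first part of the next lemma is the known fusion rule, see~\cite{HaNe22}. Estimates of the type in the second part go back to~\cite{VaVe} and~\cite{HaNe21}. We derive both from the Frenkel--Khovanov expansion of the Jones--Wenzl projections~\cite{FK}, which we verify on the way.

\begin{lemma}\label{lem:TL}
For $n\ge1$, define $J_n\colon H_{n-1}\to H\otimes H_n$ by
\[
J_n\eta=(1\otimes f_n)(P\otimes\eta)=\sum_{i,j}a_{ij}\xi_i\otimes L_j\eta.
\]
Then
\begin{enumerate}
\item $\phi(n)^{1/2}J_n$ is an isometry onto $(H\otimes H_n)\ominus H_{n+1}$;
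\item $\|[L_i^*,R_j]|_{H_n}\|\le[2]^{1/2}/[n]$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c_1=P\otimes\eta$ and $c_k=g_kc_{k-1}$ for $2\le k\le n$. The vector $c_k$ lies in the range of $g_k$, so~\eqref{eq:TL} gives
\[
g_kc_k=[2]c_k,\qquad g_kc_{k\pm1}=c_k,\qquad \|c_k\|=\|c_1\|=[2]^{1/2}\|\eta\|.
\]
For $j\ge k+2$ we have $g_jc_k=g_k\cdots g_2g_jc_1=0$, since $\eta\in H_{n-1}$. For $j\le k-2$ it follows that $g_jc_k=g_k\cdots g_{j+2}c_j=0$ as well. By~\eqref{eq:qnumbers}, the vector
\[
y=\frac1{[n]}\sum_{k=1}^n(-1)^{k-1}[n+1-k]\,c_k
\]
therefore satisfies $g_1y=\phi(n)^{-1}c_1$ and $g_jy=0$ for $2\le j\le n$. Thus $y\in H\otimes H_n$. The vectors $c_2,\dots,c_n$ are orthogonal to $H\otimes H_n$, so $y=J_n\eta$, and
\[
\|y\|^2=(y,c_1)=[2]^{-1}(g_1y,c_1)=\phi(n)^{-1}\|\eta\|^2.
\]
A vector of $H\otimes H_n\subseteq H\otimes H\otimes H_{n-1}$ is orthogonal to the range of $J_n$ exactly when it is killed by~$g_1$, that is, when it lies in $H_{n+1}$. This proves (1).

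The projection $f_n\otimes1$ kills $c_1,\dots,c_{n-1}$. Hence $\|(f_n\otimes1)y\|\le\|c_n\|/[n]\le[2]^{1/2}\|y\|/[n]$. By~(1) this says that
\[
\|(f_n\otimes1)(1\otimes f_n)-f_{n+1}\|=\|(f_n\otimes1)(1\otimes f_n-f_{n+1})\|\le[2]^{1/2}/[n].
\]
Taking adjoints we get (2), because for $\zeta\in H_n$
\[
[L_i^*,R_j]\zeta=(\xi_i^*\otimes1)\big(f_{n+1}-(1\otimes f_n)(f_n\otimes1)\big)(\zeta\otimes\xi_j).\qedhere
\]
\end{proof}

Let $\mathbf L$ and $\mathbf R$ be the $2\times m$ matrices whose $i$-th columns are
\[
\begin{pmatrix}L_i\\ \sum_j\bar a_{ij}L_j^*\phi^{1/2}\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}R_i\\ \sum_j\bar a_{ji}R_j^*\phi^{1/2}\end{pmatrix}.
\]
As an operator $H\otimes\F_P\to\F_P\oplus\F_P$, the matrix $\mathbf L$ acts on $H\otimes H_n$ as $(f_{n+1},\phi(n)^{1/2}J_n^*)$, where $J_0=0$. So Lemma~\ref{lem:TL}(1), applied to $P$ and to $P^\dagger$, gives
\begin{equation}\label{eq:LR}
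\mathbf L^*\mathbf L=\mathbf R^*\mathbf R=1,\qquad \mathbf L\mathbf L^*=\mathbf R\mathbf R^*=\begin{pmatrix}1-e_0&0\\0&1\end{pmatrix}.
\end{equation}
In particular, the images $\mathbf s\in M_{2,m}(\OO_P)$ of $\mathbf L$ and $\mathbf t\in M_{2,m}(\OO_{P^\dagger})$ of $\mathbf R$ are unitary.

\subsection{Extensions and KK-theory}\label{sec:ext}

For a countably generated Hilbert module $\E$ over a separable C$^*$-algebra $B'$, put $\QQ(\E)=\LL(\E)/\K(\E)$. A $*$-homomorphism from a separable C$^*$-algebra $B$ into $\QQ(\E)$ defines a class in $KK_1(B,B')$, provided it has a completely positive contractive lift~\cite{Kas}. Such a lift exists when $B$ is nuclear~\cite{CE}. The class is additive under direct sums and unchanged by unitary conjugation. It is natural in $B$ and $B'$, and hence homotopy invariant.

We identify $C_0(\R)$ with $C_0(\T\setminus\{1\})$ and denote the generator of $C(\T)$ by $z$. For a $*$-homomorphism $\rho\colon C(\T)\otimes B\to\QQ(\E)$, the symbol $[\rho]$ always means the class of the \emph{restriction} of~$\rho$ to $C_0(\R)\otimes B$. We specify elements of $\QQ(\E)$ by their lifts.

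Let $u\epsilon_n=\epsilon_{n+1}$ be the unilateral shift on $\ell^2=\ell^2(\Z_+)$. As in~\cite{AGN}, the Bott class $\beta\in KK_1(\C,C_0(\R))$ is normalized so that $\beta^{-1}$ is the class of $z\mapsto u$. Therefore
\begin{equation}\label{eq:tau0}
\tau_0\colon C(\T)\otimes\OO_P\to\QQ(\ell^2\otimes\OO_P),\qquad z\otimes1\mapsto u\otimes1,\quad 1\otimes s_i\mapsto1\otimes s_i,
\end{equation}
has class $[\tau_0]=\beta^{-1}\otimes1$.

\bigskip

\section{The duality classes}\label{sec:classes}

The constructions of this section are those of~\cite[Section~2]{AGN}. They are written there for antidiagonal $A$, a form that can be reached by a unitary change of variables. We have no need for this normalization.

\subsection{The fundamental class}

By Lemma~\ref{lem:TL}(2), the algebras $\TT_P$ and $\TT_{P^\dagger}$ commute modulo $\K(\F_P)$. By nuclearity we get a $*$-homomorphism
\[
\tau\colon\OO_P\otimes\OO_{P^\dagger}\to\QQ(\F_P),\qquad s_i\otimes1\mapsto L_i,\quad 1\otimes t_i\mapsto R_i.
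\]
Its class is the fundamental class $\Delta\in KK_1(\OO_P\otimes\OO_{P^\dagger},\C)$.

\subsection{The dual class}

Consider the following unitary in $M_2(\OO_{P^\dagger}\otimes\OO_P)$:
\begin{equation}\label{eq:w}
w=(1\otimes\mathbf s)(\mathbf t^*\otimes1)=\begin{pmatrix}\sum_it_i^*\otimes s_i& q^{1/2}\sum_{i,j}a_{ij}t_i\otimes s_j\\[1mm]
q^{1/2}\sum_{i,j}\bar a_{ij}t_i^*\otimes s_j^*& q\sum_{i,j}(A\bar A)_{ij}t_i\otimes s_j^*\end{pmatrix}.
\end{equation}
The dual class $\delta\in KK_1(\C,\OO_{P^\dagger}\otimes\OO_P)$ is the image of $\beta$ under the restriction to $C_0(\R)$ of the $*$-homomorphism $z\mapsto w^*$. The two Kasparov products are
\begin{align*}
\delta\otimes_{\OO_{P^\dagger}}\Delta&=(1\otimes\delta)\otimes_{\OO_P\otimes\OO_{P^\dagger}\otimes\OO_P}(\Delta\otimes1),\\
\delta\otimes_{\OO_P}\Delta&=(\delta\otimes1)\otimes_{\OO_{P^\dagger}\otimes\OO_P\otimes\OO_{P^\dagger}}(1\otimes\Delta).
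\end{align*}

\begin{theorem}[\cite{AGN}]\label{thm:main}
For every $A\in\mathrm{GL}_m(\C)$, $m\ge2$, such that $A\bar A$ is unitary,
\[
\delta\otimes_{\OO_{P^\dagger}}\Delta=1_{KK(\OO_P,\OO_P)},\qquad \delta\otimes_{\OO_P}\Delta=-1_{KK(\OO_{P^\dagger},\OO_{P^\dagger})}.
\]
\end{theorem}

\subsection{The Kasparov products as extensions}\label{sec:product}

Consider the Hilbert $\OO_P$-module $\E=\F_P\otimes\OO_P$, graded by the submodules $\E_n=H_n\otimes\OO_P$. We write $L_i$, $\phi$ and $e_0$ also for the operators $L_i\otimes1$, $\phi\otimes1$ and $e_0\otimes1$ on $\E$. Suppose that $Z\in\LL(\E^2)$ is unitary modulo compact operators and commutes with every $L_i\oplus L_i$ modulo compact operators. Then we have a $*$-homomorphism
\[
\sigma_Z\colon C(\T)\otimes\OO_P\to\QQ(\E^2),\qquad z\otimes1\mapsto Z^*,\quad 1\otimes s_i\mapsto L_i\oplus L_i.
\]
This applies to the lift
\[
W=(1\otimes\mathbf s)(\mathbf R^*\otimes1)\in\LL(\E^2)
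\]
of $w$, a version of which first appeared in~\cite{ArKa}. The Kasparov product of a homomorphism with an extension is given by composition, so
\[
\delta\otimes_{\OO_{P^\dagger}}\Delta=(\beta\otimes1)\otimes_{C_0(\R)\otimes\OO_P}[\sigma_W].
\]
The first identity in Theorem~\ref{thm:main} is thus equivalent to
\begin{equation}\label{eq:goal}
[\sigma_W]=[\tau_0].
\end{equation}

The second identity follows by symmetry. Indeed, $\delta\otimes_{\OO_P}\Delta$ is the product of $\beta\otimes1$ with the class of
\[
\sigma'\colon C(\T)\otimes\OO_{P^\dagger}\to\QQ\big((\OO_{P^\dagger}\otimes\F_P)^2\big),\qquad z\otimes1\mapsto(\mathbf t\otimes1)(1\otimes\mathbf L^*),\quad 1\otimes t_i\mapsto R_i\oplus R_i.
\]
After we flip the factors and identify $\F_P$ with $\F_{P^\dagger}$, this is the homomorphism $\sigma_W$ for $P^\dagger$ composed with the reflection $z\mapsto\bar z$. The reflection has class $-1$ in $KK(C_0(\R),C_0(\R))$. It therefore suffices to prove~\eqref{eq:goal} for all $A$.

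\bigskip

\section{Proof of duality}\label{sec:proof}

\subsection{A polar decomposition}

Multiplying out the matrices, we get
\[
W=\begin{pmatrix}M&\phi^{1/2}X\\ q^{1/2}X^*&D\end{pmatrix},
\]
where
\[
M=\sum_iR_i^*\otimes s_i,\qquad X=\sum_{i,j}a_{ij}R_i\otimes s_j,\qquad D=q^{1/2}\phi^{1/2}\sum_{i,j}(A\bar A)_{ij}R_i\otimes s_j^*.
\]
The operators $X$ and $D$ raise the degree by one, and $M$ lowers it by one. By~\eqref{eq:LR} we have $W^*W=(1-e_0)\oplus1$ and $WW^*=1$, so that
\begin{gather}
M^*M+qXX^*=1-e_0,\qquad MM^*+\phi XX^*=1,\label{eq:11}\\
X^*\phi X=1-D^*D,\qquad qX^*X=1-DD^*,\label{eq:22}\\
M^*\phi^{1/2}X+q^{1/2}XD=0.\label{eq:12}
\end{gather}

The sum in the definition of $D$ is the product of the row $(R_i\otimes1)_i$, the unitary matrix $A\bar A$ and the column $(1\otimes s_j^*)_j$. All three are contractions, so $DD^*\le q\phi$. By~\eqref{eq:22} and~\eqref{eq:qnumbers},
\begin{equation}\label{eq:gap}
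X^*X|_{\E_n}\ge q^{-1}-\phi(n)=\frac{q^{-n-1}}{[n+1]}\ge\frac1{[n+1]}.
\end{equation}
Hence $|X|$ is invertible on every $\E_n$. The adjointable isometries $X|X|^{-1}\colon\E_n\to\E_{n+1}$ add up to an isometry $V\in\LL(\E)$ such that $X=V|X|$.

\begin{lemma}\label{lem:V}
The commutators $[V^*,L_i]$ are compact.
\end{lemma}

\begin{proof}
Consider the adjoint $Y=[L_i^*,V]$, which preserves the degree. Since $L_i^*$ commutes with $X^*$ and $|X|=X^*V$, we have
\[
[L_i^*,X]=Y|X|+V[L_i^*,|X|]=Y|X|+VX^*Y.
\]
This is a Sylvester equation for $Y$, and we solve it in the standard way (see~\cite{BhRo}). The operator $VX^*=V|X|V^*$ is positive and preserves the degree, and $|X|\ge[n+1]^{-1/2}$ on $\E_n$. Integrating the derivative of $r\mapsto e^{-rVX^*}Ye^{-r|X|}$, we get
\[
Y=\int_0^\infty e^{-rVX^*}[L_i^*,X]\,e^{-r|X|}\,dr\qquad\text{on}\quad\E_n.
\]
By Lemma~\ref{lem:TL}(2) and the inequality $[n+1]\le[2][n]$, it follows that
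\[
\|Y|_{\E_n}\|\le[n+1]^{1/2}\,\|[L_i^*,X]|_{\E_n}\|=O([n]^{-1/2}).
\]
The modules $\E_n$ are free of finite rank, so $Y$ is compact.
\end{proof}

\begin{remark}
If $q<1$, then $X^*X\ge q^{-1}-q>0$. So $V$ lies in the C$^*$-algebra generated by $X$, and the lemma is immediate. The rate of decay in Lemma~\ref{lem:TL}(2) matters only for $q=1$. In that case the bound $O(n^{-1/2})$ quoted in~\cite[Lemma~2.1]{AGN} would not be enough for our proof. For the $2$-shift the bound $O(n^{-1})$ is contained in~\cite[Proposition~5.3]{Ar98}.
\end{remark}

\subsection{Splitting the extension}

For $\zeta=\sum c_{i_1\dots i_n}\xi_{i_1}\otimes\dots\otimes\xi_{i_n}\in H^{\otimes n}$, put $s_\zeta=\sum c_{i_1\dots i_n}s_{i_1}\cdots s_{i_n}$. The relation $\sum_{i,j} a_{ij}s_is_j=0$ implies $s_\zeta=s_{f_n\zeta}$. As in the case of Cuntz algebras, see~\cite{KaPu} and~\cite[Section~2.4]{AGN}, we define
\[
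\mu\colon\E_n\to\epsilon_n\otimes\OO_P\subset\ell^2\otimes\OO_P,\qquad \mu(\zeta\otimes b)=\epsilon_n\otimes s_\zeta b.
\]
Since $\zeta=\sum_iR_i^*\zeta\otimes\xi_i$ for $\zeta\in H_n$, $n\ge1$, the definitions give
\begin{equation}\label{eq:mu}
\mu M=(u^*\otimes1)\mu,\qquad \mu X=0,\qquad \mu L_i=(u\otimes s_i)\mu.
\end{equation}

\begin{lemma}\label{lem:mu}
The map $x\mapsto(\mu x,V^*x)$ defines a unitary $\E\to(\ell^2\otimes\OO_P)\oplus\E$.
\end{lemma}

\begin{proof}
Put $N_n=\E_n\cap\ker V^*=\E_n\cap\ker X^*$. Then $\E_n=N_n\oplus V\E_{n-1}$, where $\E_{-1}=0$, and $\mu$ vanishes on $V\E_{n-1}=X\E_{n-1}$. So we only have to show that $\mu\colon N_n\to\epsilon_n\otimes\OO_P$ is unitary. This is clear for $n=0$, as $N_0=\E_0$. For $n\ge1$, identities~\eqref{eq:11} show that
\[
N_n=\{x\in\E_n: M^*Mx=x\},\qquad N_{n-1}=\{x\in\E_{n-1}: MM^*x=x\}.
\]
Hence $M$ maps $N_n$ unitarily onto $N_{n-1}$, and the claim follows by induction from $\mu M=(u^*\otimes1)\mu$.
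\end{proof}

Every contraction $T$ satisfies $T(1-T^*T)^{1/2}=(1-TT^*)^{1/2}T$. Consequently its Halmos dilation~\cite{Hal}
\[
Z(T)=\begin{pmatrix}-T^*&(1-T^*T)^{1/2}\\(1-TT^*)^{1/2}&T\end{pmatrix}
\]
is unitary.

\begin{prop}\label{prop:split}
The unitary
\[
\Theta\colon\E^2\to(\ell^2\otimes\OO_P)\oplus\E^2,\qquad\Theta(x,y)=(\mu x,V^*x,y),
\]
satisfies $\Theta W\Theta^*=(u^*\otimes1)\oplus Z(D)$. Modulo compact operators, it also satisfies
\[
\Theta(L_i\oplus L_i)\Theta^*\equiv(u\otimes s_i)\oplus L_i\oplus L_i.
\]
\end{prop}

\begin{proof}
The second assertion follows from~\eqref{eq:mu} and Lemma~\ref{lem:V}. To prove the first, note that $\phi$ is a scalar on each $\E_n$, so~\eqref{eq:22} gives
\[
\phi^{1/2}X=V(1-D^*D)^{1/2},\qquad q^{1/2}X=V(1-DD^*)^{1/2}.
\]
Identity~\eqref{eq:12} now reads $(M^*V+VD)(1-D^*D)^{1/2}=0$. The last factor is invertible on each $\E_n$ by~\eqref{eq:22} and~\eqref{eq:gap}. Hence $V^*M=-D^*V^*$. Together with~\eqref{eq:mu}, this yields
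\[
\Theta W=\begin{pmatrix}\mu M&\mu\phi^{1/2}X\\ V^*M&V^*\phi^{1/2}X\\ q^{1/2}X^*&D\end{pmatrix}
=\begin{pmatrix}(u^*\otimes1)\mu&0\\ -D^*V^*&(1-D^*D)^{1/2}\\ (1-DD^*)^{1/2}V^*&D\end{pmatrix},
\]
and the last matrix is $\big((u^*\otimes1)\oplus Z(D)\big)\Theta$.
\end{proof}

\subsection{Two homotopies}\label{sec:homotopies}

Let $\theta$ be the automorphism of $C(\T)\otimes\OO_P=C(\T,\OO_P)$ given by $\theta(f)(\lambda)=\gamma_\lambda(f(\lambda))$. It fixes $z\otimes1$ and maps $1\otimes s_i$ to $z\otimes s_i$. Twisting by this automorphism is a familiar step in duality proofs, see~\cite{KaPu,KPW,PZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operators $D$ and $D^*$ commute with every $L_i$ modulo compact operators. Hence $Z(rD)$, $0\le r\le1$, is a norm continuous path of unitaries that commute with every $L_i\oplus L_i$ modulo compact operators. By Proposition~\ref{prop:split},
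\begin{equation}\label{eq:split}
\Theta\,\sigma_W(\cdot)\,\Theta^*=(\tau_0\circ\theta)\oplus\sigma_{Z(D)}.
\end{equation}

The path $Z(rD)$ joins $Z(D)$ to $Z(0)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which we join to $1$ through scalar unitary matrices. So $\sigma_{Z(D)}$ is homotopic to $\sigma_1$. The latter vanishes on $C_0(\R)\otimes\OO_P$, and we get $[\sigma_{Z(D)}]=0$.

On $C_0(\R)\otimes\OO_P=C_0(\T\setminus\{1\},\OO_P)$, the automorphisms
\[
\theta_r(f)(e^{ix})=\gamma_{e^{irx}}(f(e^{ix}))\qquad(0<x<2\pi,\ 0\le r\le1)
\]
form a homotopy from the identity to $\theta$. Hence $[\sigma_W]=[\tau_0\circ\theta]=[\tau_0]$, which is~\eqref{eq:goal}.
\end{proof}

\bigskip

\section{Quantum symmetries}\label{sec:equi}

\subsection{The equivariant statement}

Let $G=\GA$ be the compact quantum group of~\cite{Mro,HaNe22}. Its Hopf $*$-algebra is universally generated by the coefficients of a unitary representation $v=(v_{ij})_{i,j}$ on $H$ and a one-dimensional unitary representation $d$, subject to
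\begin{equation}\label{eq:G}
v_{13}v_{23}(P\otimes1)=P\otimes d.
\end{equation}
We denote by $C(G)$ the reduced C$^*$-algebra, by $\Delta_G$ the coproduct and by $h$ the Haar state. By~\eqref{eq:G} the operators $g_k$, and so also $f_n$, are intertwiners. Therefore the tensor powers of $v$ restrict to a representation $U$ on $\F_P$. The right action $T\mapsto U(T\otimes1)U^*$ on $\TT_P$ descends to an action $\alpha$ on~$\OO_P$, with $\alpha(s_j)=\sum_is_i\otimes v_{ij}$.

For a unitary representation $U_K$ on a Hilbert space $K$, the Hilbert module $K\otimes\OO_P$ carries the action $\zeta\otimes b\mapsto (U_K)_{13}(\zeta\otimes\alpha(b))$. We take the trivial representation on $\ell^2$ and the representation~$U$ on~$\F_P$, and we write $\E[1]$ for the module $\E$ with $U$ replaced by $U\otimes d$. The module $\E^2$ of $\sigma_W$ is regarded as $\E\oplus\E[1]$. Equivalently, the action on its compact operators is induced by
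\[
T\mapsto U'(T\otimes1)U'^*,\qquad\text{where}\quad U'=U_{13}U_{23}\oplus U_{13}d_3U_{23}.
\]
For $\sigma'$ one uses left actions instead. They are induced by $T\mapsto U^*(T\otimes1)U$ on $\TT_{P^\dagger}$ and by $T\mapsto U'^*(T\otimes1)U'$ on $M_2(\TT_{P^\dagger}\otimes\K(\F_P))$, with the factor $C(G)$ moved to the left. The action on $C(\T)$ is trivial. These are the actions of~\cite[Section~3.1]{AGN}.

A $*$-homomorphism into $\QQ(\E)$ with an \emph{equivariant} completely positive contractive lift defines a class in $KK_1^G$, and this class has the formal properties listed in Section~\ref{sec:ext}, see~\cite{BS,NV}. The existence of such lifts is verified below.

\begin{theorem}[{\cite[Theorem~3.3 and the discussion after it]{AGN}}]\label{thm:equi}
We have
\begin{align*}
[\sigma_W]&=\beta^{-1}\otimes1&&\text{in}\quad KK_1^G(C_0(\R)\otimes\OO_P,\OO_P),\\
[\sigma']&=-\beta^{-1}\otimes1&&\text{in}\quad KK_1^G(C_0(\R)\otimes\OO_{P^\dagger},\OO_{P^\dagger}).
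\end{align*}
\end{theorem}

\subsection{Equivariant lifts}

The following two lemmas are standard lifting arguments. They serve only to show that the extensions and homotopies of Section~\ref{sec:proof} define equivariant classes.

\begin{lemma}\label{lem:section}
The quotient map $\TT_P\to\OO_P$ has an equivariant unital completely positive section.
\end{lemma}

\begin{proof}
Take any unital completely positive section $\psi_0$ and put
\[
\Phi(b)=U^*\,(\psi_0\otimes\iota)(\alpha(b))\,U,\qquad \psi=(\iota\otimes h)\Phi,
\]
where $\iota$ is the identity map. The elements $(\psi_0\otimes\iota)\alpha(b)$ and $U(\psi_0(b)\otimes1)U^*$ of $\TT_P\otimes C(G)$ have the same image in $\OO_P\otimes C(G)$. As the extension is semisplit, their difference lies in $\K(\F_P)\otimes C(G)$. Hence $\psi(b)-\psi_0(b)$ is compact, and $\psi$ is again a unital completely positive section. From $(\iota\otimes\Delta_G)(U)=U_{12}U_{13}$ we get
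\[
(\Phi\otimes\iota)\alpha(b)=U_{13}\,(\iota\otimes\Delta_G)(\Phi(b))\,U_{13}^*.
\]
Applying $h$ to the middle factor gives $(\psi\otimes\iota)\alpha(b)=U(\psi(b)\otimes1)U^*$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\E'$ be a countably generated equivariant Hilbert module such that $\K(\E')$ has an approximate unit of invariant elements. Let $\rho\colon C(\T)\otimes\OO_P\to\QQ(\E')$ be a unital $*$-homomorphism. Assume that $\rho(z\otimes1)$ lifts to an equivariant isometry $S$, and that $\rho(1\otimes\cdot)$ has an equivariant unital completely positive lift~$\psi$. Then $\rho$ has an equivariant completely positive contractive lift.
\end{lemma}

\begin{proof}
The map $C(\T)\to M_k(\C)$ sending $f$ to its Toeplitz matrix $(\hat f(i-j))_{i,j}$ is unital and completely positive. Therefore
\[
\Psi_k(f\otimes b)=\frac1k\sum_{i,j=0}^{k-1}\hat f(i-j)\,S^i\psi(b)S^{*j}
\]
is an equivariant completely positive contraction. For $k>|n|$, the image of $\Psi_k(z^n\otimes b)$ in $\QQ(\E')$ is $(1-|n|/k)\rho(z^n\otimes b)$. So the $\Psi_k$ lift a sequence of maps converging pointwise to $\rho$.

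By~\cite[Theorem~6]{Ar77}, a pointwise norm limit of liftable completely positive contractions on a separable C$^*$-algebra is liftable. The lift constructed there is a pointwise norm limit of maps obtained from the $\Psi_k$ by iterating the operation
\[
(\Psi,\Psi')\mapsto e^{1/2}\Psi(\cdot)e^{1/2}+(1-e)^{1/2}\Psi'(\cdot)(1-e)^{1/2},
\]
with $e$ taken from a quasicentral approximate unit of $\K(\E')$. Such an approximate unit can be found in the convex hull of any given one~\cite[Theorem~1]{Ar77}. We may therefore take all $e$ to be invariant, and then the lift is equivariant.
\end{proof}

\subsection{Equivariance of the splitting}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
The projections $f_n$ and the multiplication maps $\zeta\otimes b\mapsto s_\zeta b$ are equivariant. So is $P\colon\C\to H\otimes H$, when $\C$ carries the representation $d$. Up to scalars in each degree, the rows of $\mathbf R$ and $\mathbf s$ are composed of these maps and their adjoints. Hence $W$ is an equivariant operator on $\E\oplus\E[1]$. It follows that $X$ and $V$ are equivariant maps $\E[1]\to\E$ and that $D$ is an equivariant operator on $\E[1]$. The map $\mu$ is equivariant too, so
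\[
\Theta\colon\E\oplus\E[1]\to(\ell^2\otimes\OO_P)\oplus\E[1]\oplus\E[1]
\]
is equivariant. The last two summands carry the same action. Thus the whole path from $Z(D)$ to~$1$ in Section~\ref{sec:homotopies} consists of equivariant unitaries. The automorphisms $\theta_r$ are equivariant, because the gauge action commutes with $\alpha$.

Lemma~\ref{lem:lift} applies to $\tau_0$, with $\psi(b)=1\otimes b$. By Lemma~\ref{lem:section} it also applies to $\sigma_W$ and to the homotopy from $\sigma_{Z(D)}$ to $\sigma_1$, viewed as a homomorphism into $\QQ(C([0,1],\E[1]^2))$. In each case the projections onto the components of degree at most $n$ form an invariant approximate unit. So~\eqref{eq:split} and the two homotopies give $[\sigma_W]=[\tau_0]=\beta^{-1}\otimes1$ in $KK_1^G$.

For the second identity, rewrite~\eqref{eq:G} as $v_{13}^*v_{23}^*(P^\dagger\otimes1)=P^\dagger\otimes d^*$. This shows that sending the generators $v_{ij}$ and $d$ of $\widetilde O^+_{P^\dagger}$ to $v_{ji}^*$ and $d^*$ identifies $\widetilde O^+_{P^\dagger}$ with $G$ equipped with the opposite coproduct. After the tensor factors are reversed, the unitaries $U$ and $U'$ for $P^\dagger$ become $U^*$ and~$U'^*$. In other words, the right actions for $P^\dagger$ become the left actions used for $\sigma'$. The symmetry argument of Section~\ref{sec:product} is therefore equivariant, and the second identity follows from the first one for~$P^\dagger$.
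\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} F.~Arici, D.~M.~Gerontogiannis and S.~Neshveyev, \emph{KK-duality for the Cuntz--Pimsner algebras of Temperley--Lieb subproduct systems}, arXiv:2401.01725.

\bibitem{ArKa} F.~Arici and J.~Kaad, \emph{Gysin sequences and $SU(2)$-symmetries of C$^*$-algebras}, Trans. London Math. Soc. \textbf{8} (2021), 440--492.

\bibitem{Ar77} W.~Arveson, \emph{Notes on extensions of C$^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Ar98} W.~Arveson, \emph{Subalgebras of C$^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{C$^*$-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante}, $K$-Theory \textbf{2} (1989), 683--721.

\bibitem{BhRo} R.~Bhatia and P.~Rosenthal, \emph{How and why to solve the operator equation $AX-XB=Y$}, Bull. London Math. Soc. \textbf{29} (1997), 1--21.

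\bibitem{CE} M.-D.~Choi and E.~G.~Effros, \emph{The completely positive lifting problem for C$^*$-algebras}, Ann. of Math. (2) \textbf{104} (1976), 585--609.

\bibitem{FK} I.~B.~Frenkel and M.~G.~Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{HaNe21} E.~Habbestad and S.~Neshveyev, \emph{Subproduct systems with quantum group symmetry}, arXiv:2111.10911.

\bibitem{HaNe22} E.~Habbestad and S.~Neshveyev, \emph{Subproduct systems with quantum group symmetry. II}, arXiv:2212.08512.

\bibitem{Hal} P.~R.~Halmos, \emph{Normal dilations and extensions of operators}, Summa Brasil. Math. \textbf{2} (1950), 125--134.

\bibitem{KaPu} J.~Kaminker and I.~Putnam, \emph{$K$-theoretic duality for shifts of finite type}, Comm. Math. Phys. \textbf{187} (1997), 509--522.

\bibitem{KPW} J.~Kaminker, I.~F.~Putnam and M.~F.~Whittaker, \emph{$K$-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. \textbf{730} (2017), 263--299.

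\bibitem{Kas} G.~G.~Kasparov, \emph{The operator $K$-functor and extensions of C$^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem{Mro} C.~Mrozinski, \emph{Quantum groups of $\mathrm{GL}(2)$ representation type}, J. Noncommut. Geom. \textbf{8} (2014), 107--140.

\bibitem{NV} R.~Nest and C.~Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. \textbf{258} (2010), 1466--1503.

\bibitem{PZ} I.~Popescu and J.~Zacharias, \emph{$E$-theoretic duality for higher rank graph algebras}, $K$-Theory \textbf{34} (2005), 265--282.

\bibitem{ShSo} O.~M.~Shalit and B.~Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.

\bibitem{VaVe} S.~Vaes and R.~Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{Vis} A.~Viselter, \emph{Cuntz--Pimsner algebras for subproduct systems}, Internat. J. Math. \textbf{23} (2012), 1250081.

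\bibitem{Voi} C.~Voigt, \emph{The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. \textbf{227} (2011), 1873--1913.

\end{thebibliography}

\end{document}
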